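\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Pic{Pic}

\title[Chains of Rational Curves on Hilbert Schemes]{Chains of Rational Curves on Hilbert Schemes of K3 Surfaces over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a K3 surface $X$ over $\overline{\FF}_p$, a question going back to Bogomolov and Tschinkel asks whether any two points of $X$ are joined by a chain of rational curves. They answered it for Kummer surfaces. We prove the corresponding statement for the Hilbert scheme $X^{[n]}$ of an arbitrary K3 surface, for all large $n$. When $p\geq 5$, we also show that any two points in a dense open subset of $X$ can be joined in the third symmetric power, after adding two auxiliary points. The chains are found by passing two curves through a prescribed point and comparing the orders of that point in the two Jacobians.
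\end{abstract}

\maketitle

\section{Introduction}

Given a projective variety $V$ over an algebraically closed field $k$, write $P\sim Q$ if the points $P,Q\in V(k)$ are equal or are joined by a finite chain of rational curves on $V$. For a smooth projective surface $X$, let $X^{[n]}$ be the Hilbert scheme of $n$ points, and let $X^{(n)}$ be the symmetric power, whose points are the effective zero-cycles of degree $n$.

\begin{defn}
The variety $V$ is \emph{linked} if $P\sim Q$ for all $P,Q\in V(k)$.
\end{defn}

Over an uncountable field, a linked variety of positive dimension is uniruled. Bogomolov and Tschinkel~\cite{BT1} discovered that this fails over $\overline{\FF}_p$: in odd characteristic every Kummer surface is linked, although most Kummer surfaces are not uniruled. Whether every K3 surface over $\overline{\FF}_p$ is linked is an open problem. Section~\ref{context} explains where it comes from.

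We will solve the analogous problem for Hilbert schemes of sufficiently many points. From now on $k=\overline{\FF}_p$, and a point always means a $k$-point.

\begin{thm}\label{hilbthm}
Let $X$ be a K3 surface over $k$. There is an integer $n_0$ such that $X^{[n]}$ and $X^{(n)}$ are linked for all $n\geq n_0$. In particular, every point of $X^{[n]}$ lies on a rational curve.
\end{thm}

\begin{rmk}
There is no hypothesis on $p$, and $X$ need not have an elliptic fibration, an automorphism, or any relation to an abelian surface. If $X$ has Picard number less than $22$, the conclusion becomes false over an uncountable extension of $k$ (see Section~\ref{context}).
\end{rmk}

Theorem~\ref{hilbthm} is proven in Section~\ref{anchor}. The value of $n_0$ obtained there depends on $X$. If we allow auxiliary points, we can give an absolute bound.

\begin{thm}\label{threethm}
Let $X$ be a K3 surface over $k$ with $p\geq 5$, and let $c\in X$ be a point lying on a rational curve. There is a dense open subset $U\subseteq X$ such that
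\[x+2c\sim x'+2c\quad\text{in }X^{(3)}\]
for all $x,x'\in U$.
\end{thm}

The proof is in Section~\ref{three}. Part of the method applies to surfaces of any Kodaira dimension, and gives the following uniform version of the theorem of Roitman and Milne over $k$.

\begin{thm}\label{surfthm}
Let $X$ be a smooth connected projective surface over $k$ with first Betti number $0$. Let $A$ be a very ample divisor, and let $g$ be the genus of the smooth curves in $|4A|$. For any effective zero-cycles $Z,Z'$ of the same degree $m\geq1$ and any point $y$, we have
\[Z+(2g-1)y\sim Z'+(2g-1)y\quad\text{in }X^{(m+2g-1)}.\]
\end{thm}

\begin{rmk}
We do not prove that $X$ itself is linked. The case $n=1$ of Theorem~\ref{hilbthm}, which is the original question, remains open for general K3 surfaces.
\end{rmk}

Sections~\ref{pencil} and~\ref{orders} contain the two main steps of the argument and the proof of Theorem~\ref{surfthm}. Surfaces of small degree are discussed in Section~\ref{examples}.

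\section{Context}\label{context}

If $Z\sim Z'$ in $X^{(n)}$, then $Z$ and $Z'$ are rationally equivalent. Conversely, rationally equivalent effective cycles satisfy $Z+W\sim Z'+W$ for some effective cycle $W$~\cite{Mu}. Over an uncountable algebraically closed field, Mumford's theorem, in the form due to Bloch~\cite[Appendix to Lecture 1]{Bl}, says that $\CH_0(X)\neq\ZZ$ as soon as the Picard number of $X$ is smaller than its second Betti number. No symmetric power of such a surface is linked over such a field.

The situation is different over $k=\overline{\FF}_p$. Every point of a Jacobian has finite order, so the group of zero-cycles of degree $0$ is torsion. By the theorem of Roitman~\cite{Ro} and Milne~\cite{Mi}, it vanishes when the Albanese variety is trivial. Hence for any two points $x,x'$ of a K3 surface, we have $x+W\sim x'+W$ for some $W$. This argument gives no bound on the degree of $W$. The question of Bogomolov and Tschinkel is whether one can take $W=0$. It is the finite field version of Bogomolov's suggestion that every algebraic point on a K3 surface over a number field might lie on a rational curve. Theorem~\ref{surfthm} bounds the degree of $W$ for all pairs of points, and Theorem~\ref{threethm} shows that degree $2$ is enough away from finitely many curves.

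The closest earlier work is~\cite{BT1,BT2}. There, a genus $2$ curve in an abelian surface is moved through a given point by an endomorphism, and its image in the Kummer surface is rational. We use the underlying statement about Jacobians (Lemma~\ref{multiple}). For a general K3 surface, rational curves have been constructed by deformation theory, and we need two results of this kind in Section~\ref{three}:
\begin{enumerate}
\item[(R1)] Every ample class on a K3 surface over $k$ contains an effective divisor whose components are rational curves (Bogomolov and Mumford; see~\cite{BHT,LL} for positive characteristic).
\item[(R2)] If $p\geq5$, every K3 surface over $k$ contains rational curves of arbitrarily large degree (Chen, Gounelas and Liedtke~\cite[Theorem A]{CGL}).
\end{enumerate}
Neither result lets one prescribe a point on the curve.

We also rely on the fact that $g$ general points of a K3 surface lie on a member of any complete linear system of curves of genus $g$. Hassett and Tschinkel~\cite{HT} combined this fact with multiplication in the Jacobians to prove potential density of rational points on symmetric powers. The additional ingredient here is Proposition~\ref{generate}, which allows us to divide by the order of a point without increasing the number of points in a cycle.

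\section{A Pencil with Prescribed Base Points}\label{pencil}

Let $X$ be a smooth connected projective surface over $k$. We write $\equiv$ for linear equivalence on a curve. Two facts will be used without comment. First, $Z\sim Z'$ implies $Z+W\sim Z'+W$ for every effective cycle $W$. Second, if a smooth projective curve maps to $X$, then linearly equivalent effective divisors on it have equivalent images in the symmetric power of $X$.

A combination of base points of a pencil, with coefficients of either sign, defines a divisor class on every smooth member. Following this class along the pencil produces a rational curve.

\begin{lem}\label{transport}
Let $\{C_t\}_{t\in\PP^1}$ be a pencil on $X$ containing a smooth connected curve of genus $g$. Let $M$ be a divisor class on $X$, and let $z$ be a zero-cycle supported on the base points. Suppose that $d=M\cdot C_t+\deg z$ is at least $g$. Then there is a morphism $\PP^1\to X^{[d]}$ sending each $t$ for which $C_t$ is smooth to an effective divisor on $C_t$ of class $M|_{C_t}+z$.
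\end{lem}

\begin{proof}
Let $T\subseteq\PP^1$ parametrize the smooth members, and let $\mathcal C\subseteq X\times T$ be their total space. Each base point gives a section of $\mathcal C\to T$, so $M$ and $z$ define a line bundle $\mathcal L$ on $\mathcal C$. By Riemann--Roch, $\mathcal L$ has a nonzero section on the generic fiber. The closure $\mathcal D$ of its zero divisor is finite and flat of degree $d$ over $T$.

The line bundles $\cO(\mathcal D)$ and $\mathcal L$ differ by a sum of fibers, because the fibers are smooth and connected. They therefore agree on every fiber. The morphism $T\to X^{[d]}$ defined by $\mathcal D$ extends to $\PP^1$.
\end{proof}

To apply this to a given divisor, we must express its class using very few points. We need a consequence of the Riemann hypothesis for curves. Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over $\FF_Q$, with Jacobian $J$, and let $y\in C(\FF_Q)$. For a nontrivial character $\chi$ of $J(\FF_Q)$, the sum of $\chi([x-y])$ over $x\in C(\FF_Q)$ has absolute value at most $(2g-2)\sqrt Q$ (see~\cite[Chapter 9]{Rosen}). So for a subgroup $W\subseteq J(\FF_Q)$ of index $e$ and any $a\in J(\FF_Q)$,
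\begin{equation}\label{weil}
\left|\,\#\{x\in C(\FF_Q):[x-y]\in a+W\}-\frac{\#C(\FF_Q)}{e}\,\right|\leq(2g-2)\sqrt Q .
\end{equation}

The next lemma is due to Bogomolov and Tschinkel~\cite{BT2}, and rests on an idea of Anderson and Indik~\cite{AI}. We include its short proof.

\begin{lem}\label{multiple}
Let $C$ be a smooth connected projective curve of genus $g\geq1$ over $k$, with Jacobian $J$, and let $y\in C$. Every $a\in J(k)$ has the form $m[x-y]$ for some $x\in C$ and $m\in\ZZ$.
\end{lem}

\begin{proof}
Let $N$ be the order of $a$, and let $\FF_q$ be a field of definition for $C$, $y$ and $a$. There are finitely many $b\in J(k)\setminus J(\FF_q)$ with $Nb\in J(\FF_q)$, and each is defined over $\FF_{q^s}$ for at most one prime $s$. Hence $[J(\FF_{q^s}):J(\FF_q)]$ is prime to $N$ for all large primes $s$.

For such $s$, the subgroup $W\subseteq J(\FF_{q^s})$ of points of order prime to $N$ has index at most $\#J(\FF_q)$. Taking $s$ large in~\eqref{weil}, we find $x$ with $[x-y]=a+w$ for some $w\in W$. Choose $m$ congruent to $1$ modulo $N$ and divisible by the order of $w$.
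\end{proof}

Fix a very ample divisor $A$ on $X$ and set $H=4A$. Let $g$ be the genus of the smooth curves in $|H|$. Since $A^2\geq1$ and $A^2+A\cdot K_X\geq-2$, adjunction gives $g\geq3$. The system $|H|$ contains a Lefschetz pencil~\cite[Th\'eor\`eme 2.5]{Ka}. We fix one, and call it $\Lambda$.

\begin{lem}\label{bertini}
Any set $S$ of at most three points of $X$ lies on a smooth curve in $|H|$ that does not belong to $\Lambda$.
\end{lem}

\begin{proof}
The sheaf $\mathcal I_S(3A)$ is globally generated. Therefore $4A-E$ is very ample on the blow-up of $X$ along $S$, where $E$ is the exceptional divisor. By Bertini's theorem, a general member of $|4A-E|$ is smooth and meets each exceptional curve transversally in one point. Its image in $X$ is a smooth curve through $S$. The system has dimension at least $2$, so a general such curve is not in $\Lambda$.
\end{proof}

We call an effective zero-cycle \emph{anchored} if it contains an effective subcycle of degree $g$ supported on a smooth curve in $|H|$. For instance, any cycle containing a point with multiplicity at least $g$ is anchored. The remaining points of an anchored cycle can be picked up one at a time.

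\begin{prop}\label{absorb}
Let $Z$ be an anchored cycle of degree $n$, and let $y\in X$. There is a smooth curve $C\in|H|\setminus\Lambda$ through $y$, and an effective divisor $D$ on $C$, such that $Z\sim D$ in $X^{(n)}$.
\end{prop}

\begin{proof}
Let $D$ be an effective divisor of degree $d\geq g$ on a smooth curve $C\in|H|$, and let $v$ be any point of $X$. Choose $u\in C$. By Lemma~\ref{multiple}, we can write
\[D\equiv du+m(x-u)\]
with $x\in C$ and $m\in\ZZ$. By Lemma~\ref{bertini}, there is a smooth curve $C'\in|H|\setminus\Lambda$ through $x$, $u$ and $v$. If $C'\neq C$, apply Lemma~\ref{transport} to the pencil spanned by $C$ and $C'$, with $M=0$ and $z=du+m(x-u)$. In either case, $D\sim D'$ for an effective divisor $D'$ on $C'$.

In particular, $D+v$ is equivalent to the divisor $D'+v$ on $C'$. Starting from the given subcycle of degree $g$, repeat this for each remaining point of $Z$. Finally, apply the same step with $v=y$, without adding $y$ to the cycle.
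\end{proof}

\section{Comparing Orders}\label{orders}

Suppose that $x$ and $y$ lie on two smooth curves $C,C'\in|H|$, and that $[x-y]$ has order $m$ in the Jacobian of $C'$. Lemma~\ref{transport} then joins a divisor of class $gy+m(x-y)$ on $C$ to the cycle $gy$. This is useful only if $m[x-y]$ is nonzero in the Jacobian of $C$. We show that such classes in fact generate that Jacobian.

A principally polarized abelian scheme over a smooth connected curve over $k$ has \emph{large monodromy} if its relative dimension is positive and, for every prime $\lambda\neq p$, the image of the fundamental group on the $\lambda$-adic Tate module is Zariski dense in the symplectic group. This property is preserved by pullback along a nonconstant map of curves. We will use two examples.
\begin{itemize}
\item A family of elliptic curves with nonconstant $j$-invariant has large monodromy, by Igusa~\cite{Ig}.
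\item If $b_1(X)=0$, the family of Jacobians of the smooth members of $\Lambda$ has large monodromy. Indeed, the vanishing cycles then span the first cohomology of a smooth member, and the monodromy group on this space is open in the symplectic group by the theorem of Kazhdan and Margulis~\cite[Th\'eor\`eme 5.10]{De}.
\end{itemize}

\begin{prop}\label{generate}
Let $C$ be a smooth connected projective curve of genus at least $1$ over $k$, with Jacobian $J$, and let $y\in C$. Let $f:Y\to C$ be a nonconstant map from a smooth connected curve, let $\cA\to Y$ have large monodromy, and let $P$ be a section of $\cA$. For $t\in Y$, let $m(t)$ be the order of $P(t)$. Then the classes $m(t)[f(t)-y]$ generate $J(k)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the subgroup they generate. Choose a finite field $\FF_q$ over which all the data are defined, and fix a prime $\ell$, possibly equal to $p$. We will apply the following estimate, which is proven in Appendix~\ref{appendix}.

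\begin{lem}\label{smallorder}
There are constants $s\geq0$, $\delta>0$ and $r_0\geq1$ with the following property. For every sufficiently large multiple $r$ of $r_0$, at least $\delta q^r$ points $t\in Y(\FF_{q^r})$ satisfy $v_\ell(\#\cA_t(\FF_{q^r}))\leq s$.
\end{lem}

For such an $r$, let $W\subseteq J(\FF_{q^r})$ be generated by the classes $[f(t)-y]$, with $t$ running over these points. At least $\delta q^r/\deg f$ points $x\in C(\FF_{q^r})$ satisfy $[x-y]\in W$. By~\eqref{weil}, the index of $W$ is therefore bounded independently of $r$, once $r$ is large. Let $N$ be a common multiple of the possible indices.

For these $t$ we have $v_\ell(m(t))\leq s$. So $\Gamma$ contains $\ell^s$ times the $\ell$-primary component of each of the generators of $W$. It follows that
\[\Gamma\supseteq\ell^s\,W[\ell^\infty]\supseteq\ell^sN\cdot J(\FF_{q^r})[\ell^\infty].\]
Taking the union over $r$, and using that $J(k)[\ell^\infty]$ is divisible, we get $\Gamma\supseteq J(k)[\ell^\infty]$. This holds for all $\ell$, and $J(k)$ is a torsion group.
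\end{proof}

\begin{prop}\label{anchoredlinked}
Suppose that $b_1(X)=0$ and $n\geq2g$. Then any two anchored cycles of degree $n$ are equivalent in $X^{(n)}$.
\end{prop}

\begin{proof}
Let $y$ be a base point of $\Lambda$. By Proposition~\ref{absorb}, it is enough to prove that $D\sim ny$ for each effective divisor $D$ of degree $n$ on a smooth curve $C\in|H|\setminus\Lambda$ through $y$. Let $J$ be the Jacobian of $C$. For each $a\in J(k)$, choose an effective divisor $D_a$ on $C$ of class $a+gy$.

Since $C\notin\Lambda$, the pencil $\Lambda$ induces a nonconstant map $C\to\PP^1$. So for $x$ in a dense open subset $Y\subseteq C$, there is a unique member $C_x\in\Lambda$ through $x$, and it is smooth. The Jacobians of the curves $C_x$ form an abelian scheme over $Y$ with large monodromy. It has the section $x\mapsto[x-y]$; let $m(x)$ be the order of this section at $x$.

Let $a=m(x)[x-y]\in J(k)$. The cycle $z=gy+m(x)(x-y)$ is linearly equivalent to $D_a$ on $C$, and to $gy$ on $C_x$. By Lemma~\ref{transport}, $D_a\sim gy$ in $X^{(g)}$. For every $b\in J(k)$, we conclude that
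\[D_{a+b}+(n-g)y\;\sim\;D_a+D_b+(n-2g)y\;\sim\;D_b+(n-g)y,\]
where the first step is a linear equivalence on $C$.

The elements $a$ generate $J(k)$ by Proposition~\ref{generate}. Hence $D_b+(n-g)y\sim ny$ for all $b$. The divisor $D$ is linearly equivalent to $D_b+(n-g)y$ with $b=[D-ny]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfthm}]
Both cycles have degree at least $2g$ and contain $gy$, so Proposition~\ref{anchoredlinked} applies.
\end{proof}

\section{Which Cycles Are Anchored?}\label{anchor}

On a surface of general type, a general effective cycle need not be anchored. On a K3 surface we have $\dim|H|=g$, which is exactly what is required to pass a curve through $g$ general points.

\begin{lem}\label{dichotomy}
Let $X$ be a K3 surface. There is an integer $e\geq1$ such that every finite set $S\subseteq X$ either contains $g$ distinct points on a smooth curve in $|H|$, or is contained in a curve in $|eH|$.
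\end{lem}

\begin{proof}
The tuples $(C,x_1,\ldots,x_g)$, with $C\in|H|$ smooth and $x_i\in C$, form an irreducible variety of dimension $2g$. Under the embedding $X\subseteq\PP^g$, each $C$ spans a hyperplane, so $g$ general points of $C$ lie on no other member of $|H|$. The projection to $X^g$ is therefore dominant. Choose a dense open subset $V\subseteq X^g$ that is contained in its image and avoids the diagonals.

For $e$ large, there is a nonzero section
\[\sigma\in H^0(X^g,\cO(eH)^{\boxtimes g})=H^0(X,\cO(eH))^{\otimes g}\]
vanishing on the complement of $V$. If $S$ is contained in no curve in $|eH|$, then restriction to $S$ is injective on $H^0(X,\cO(eH))$. Its $g$-th tensor power is also injective, so $\sigma$ does not vanish on all of $S^g$. Thus $S^g$ meets $V$.
\end{proof}

\begin{lem}\label{lift}
Let $X$ be any smooth projective surface. If $X^{(n)}$ is linked, then so is $X^{[n]}$.
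\end{lem}

\begin{proof}
It suffices to show that the fibers of $X^{[n]}\to X^{(n)}$ are linked, and that every rational curve in $X^{(n)}$ is the image of one in $X^{[n]}$.

A fiber is a product of punctual Hilbert schemes $\mathcal H_m$, where $\mathcal H_m$ parametrizes the ideals of colength $m$ in a local ring $(\cO_{X,x},\mathfrak m)$. We show that $\mathcal H_m$ is linked by induction, starting from the point $\mathcal H_1$. Let $\mathcal N\subseteq\mathcal H_{m-1}\times\mathcal H_m$ be the closed subscheme of pairs $I'\supseteq I$. Over any field, the fiber of $\mathcal N$ above $I'$ is the projective space of hyperplanes in $I'/\mathfrak mI'$. So the fibers of $\mathcal N\to\mathcal H_{m-1}$ are linked, and rational curves lift along this map. Hence $\mathcal N$ is linked. It surjects onto $\mathcal H_m$, because $\cO_{X,x}/I$ has nonzero socle.

Now let $K$ be the perfect closure of $k(t)$. A morphism $\PP^1\to X^{(n)}$ gives a $K$-point of $X^{(n)}$, that is, an effective zero-cycle $\sum m_iP_i$ on $X_K$. Choosing a subscheme of length $m_i$ at each $P_i$ lifts this to a $K$-point of $X^{[n]}$. The lift is defined over $k(t^{1/p^j})$ for some $j$, and so it gives a rational curve with the required image.
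\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilbthm}]
Take $e$ as in Lemma~\ref{dichotomy}. A curve in $|eH|$ has at most $eH^2$ irreducible components. By the Hodge index theorem and adjunction, each of them has arithmetic genus at most $\gamma=1+e^2H^2/2$. Set
\[n_0=eH^2(\gamma+g),\]
and note that $n_0\geq2g$.

Let $Z$ be an effective cycle of degree $n\geq n_0$ that is not anchored. By Lemma~\ref{dichotomy}, it is supported on a curve in $|eH|$. Some component of this curve carries a subcycle of degree at least $\gamma+g$. Lift this subcycle to the normalization of the component. By Riemann--Roch, the lift is linearly equivalent to an effective divisor containing a point with multiplicity at least $g$. Therefore $Z$ is equivalent to an anchored cycle.

By Proposition~\ref{anchoredlinked}, $X^{(n)}$ is linked, and by Lemma~\ref{lift}, so is $X^{[n]}$.
\end{proof}

\section{Two Auxiliary Points}\label{three}

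In this section $X$ is a K3 surface and $p\geq5$. To obtain a bound independent of $X$, we replace the curves in $|H|$ with singular curves of geometric genus $1$.

By (R1), there is an ample divisor $R_0$ whose components are rational. It is connected and meets every curve. Hence all points lying on rational curves are equivalent to one another in $X$. If $X$ is uniruled, this already proves Theorem~\ref{threethm}. We therefore assume that $X$ is not uniruled, so that it has only finitely many rational curves of each degree.

\begin{lem}\label{families}
There are smooth projective families $S\to B$ of genus $1$ curves over a smooth connected curve, with nonconstant $j$-invariant, together with dominant morphisms $\phi:S\to X$ that map each fiber birationally onto its image. The degree of these images can be made arbitrarily large.
\end{lem}

\begin{proof}
By (R2) and the finite generation of $\Pic X$, there is a nonconstant rational function $h$ on $X$ whose divisor is supported on rational curves. Let $R$ be the union of these curves with $R_0$; it is connected. The curves on which $h$ is constant have bounded degree. So by (R2), there is a rational curve $\Gamma\not\subseteq R$ of arbitrarily large degree on which $h$ is nonconstant.

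On the normalization of $\Gamma$, the function $h$ has a zero and a pole. These are two distinct points, and both map into $R$. If their images agree, glue them together. Otherwise, connect them by the normalizations of a shortest chain of components of $R$ joining their images. We obtain a stable map $\psi:\Delta\to X$ of genus $1$, birational onto its image, whose domain is a cycle of rational curves.

The space of stable maps of genus $1$ to $X$ has dimension at least $1$ at $\psi$. This is the standard estimate for K3 surfaces (see~\cite[Section 2]{CGL}), and we recall the reason. The universal deformation ring of $X$ over the Witt vectors is regular of dimension $21$. The expected relative dimension of the space of stable maps is $0$, so the deformation ring of the pair $(X,\psi)$ has dimension at least $21$. On the other hand, all these deformations lie over the locus where the line bundle $\cO(\psi_*\Delta)$ deforms, which has dimension $20$ by~\cite[Th\'eor\`eme 1.6]{De2}.

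Choose a nonconstant one-parameter family of stable maps through $\psi$. Near $\psi$, the maps are still finite and birational onto their images, and each domain is either smooth or a cycle of rational curves. There are only finitely many maps of the second kind, since there are finitely many possible images and finitely many ways to glue their normalizations. Hence the general domain is smooth.

The $j$-invariant has a pole at $\psi$, so it is nonconstant. A map from a smooth curve that is birational onto its image is determined by that image. The images therefore move, and they cover a dense subset of $X$.
\end{proof}

Let $c$ be a point on a rational curve. Whenever $\nu:E\to X$ is a nonconstant map from a smooth genus $1$ curve, we choose the origin of $E$ so that $\nu(0)\in R_0$. Then $\nu(0)\sim c$, and linear equivalence on $E$ gives
\begin{equation}\label{addition}
\nu(a)+\nu(b)\sim\nu(a+b)+c\quad\text{in }X^{(2)}
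\end{equation}
for all $a,b\in E$. With room for a third point, multiples of a common point can be transferred from one such curve to another.

\begin{lem}\label{transfer}
Let $\nu:E\to X$ and $\nu':E'\to X$ be two such maps. Suppose that $\nu(a)=\nu'(a')$, where $a'\in E'$ has order $m$. Then for every $b\in E$,
\[\nu(b+ma)+2c\sim\nu(b)+2c\quad\text{in }X^{(3)}.\]
\end{lem}

\begin{proof}
For $0\leq i\leq m$, set $Z_i=\nu(b+(m-i)a)+\nu'(ia')+c$. Applying~\eqref{addition} first to $E$ and then to $E'$, we get
\[Z_i\;\sim\;\nu(b+(m-i-1)a)+\nu(a)+\nu'(ia')\;\sim\;Z_{i+1}\]
for $i<m$. Thus $Z_0\sim Z_m$. Since $\nu'(0)\sim c$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threethm}]
By Lemma~\ref{families}, choose two families $S_i\to B_i$ with maps $\phi_i:S_i\to X$, for $i=1,2$, whose curves have different degrees. Let $U$ be a dense open subset of $X$ contained in $\phi_1(S_1)\cap\phi_2(S_2)$. Given $x\in U$, let $\nu:E\to X$ be a member of the first family passing through $x$.

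Infinitely many points of $\nu(E)$ lie in $U$, and each member of the second family meets $\nu(E)$ in a finite set. So $E\times_XS_2$ contains a curve dominating both $E$ and $B_2$. The preimage $\phi_2^{-1}(R_0)$ also contains a curve dominating $B_2$, because $R_0$ is ample. Let $Y$ be a smooth connected curve dominating both of these curves over $B_2$, and let $f:Y\to E$ be the resulting nonconstant map.

The pullback of $S_2$ to $Y$ has two sections. One maps into $R_0$, and we take it as the origin. The other, $P$, satisfies $\phi_2(P(t))=\nu(f(t))$. The $j$-invariant is nonconstant, so this family of elliptic curves has large monodromy.

Let $m(t)$ be the order of $P(t)$. By Lemma~\ref{transfer}, the equivalence class of $\nu(b)+2c$ does not change when $b$ is translated by $m(t)f(t)$. By Proposition~\ref{generate}, these elements generate $E(k)$. Hence $x+2c\sim\nu(0)+2c\sim3c$, for every $x\in U$.
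\end{proof}

\section{Examples}\label{examples}

\subsection{K3 Surfaces of Small Degree}

If we only ask for a rational curve through a given point, the number of points can be much smaller than the $n_0$ of Theorem~\ref{hilbthm}.

\begin{prop}\label{small}
Let $X$ be a K3 surface over $k$ containing a smooth connected curve of genus $h\geq2$. Then every point in a dense open subset of $X^{[h]}$ lies on a rational curve.
\end{prop}

\begin{proof}
Let $C$ be any smooth curve in the given class. Then $\dim|C|=h$ and $\cO_C(C)=\cO_C(K_C)$. Let $D$ be an effective divisor of degree $h$ on $C$ with $h^0(K_C-D)=0$. It is the only effective divisor in its class, and it lies on no other member of $|C|$. As $C$ and $D$ vary, these subschemes form a constructible set of dimension $2h$, which contains a dense open subset of $X^{[h]}$.

If $h\geq3$, use Lemma~\ref{multiple} to write $D\equiv hu+m(x-u)$. There is a pencil containing $C$ that has $x$ and $u$ as base points.

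If $h=2$, choose $u\in C$ with $2u\equiv K_C$. Applying Lemma~\ref{multiple} to a half of $[D-K_C]$ gives $D\equiv(1-m)K_C+2mx$. There is a pencil containing $C$ that has $x$ as a base point, and we take $M=(1-m)C$.

In both cases, Lemma~\ref{transport} gives a map $\PP^1\to X^{[h]}$ passing through $D$. It is nonconstant because $D$ lies on only one member of the pencil.
\end{proof}

This applies to $X^{[2]}$ for every double plane branched along a smooth sextic ($p\neq2$), and to $X^{[3]}$ for every smooth quartic surface.

\subsection{Other Surfaces}

If $p\neq2$, an Enriques surface $X'$ is the quotient of a K3 surface $X$, and $X^{(n)}\to X'^{(n)}$ is surjective. By Lemma~\ref{lift}, Theorem~\ref{hilbthm} therefore holds for Enriques surfaces as well.

For a smooth quintic surface in $\PP^3$, with $A$ a plane section, the curves in $|4A|$ have genus $51$. Theorem~\ref{surfthm} shows that $x+101y\sim x'+101y$ for all points $x$, $x'$ and $y$, in every characteristic $p$.

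\appendix
\section{Proof of Lemma~\ref{smallorder}}\label{appendix}

After shrinking $Y$, we may assume that the $p$-rank of the fibers of $\cA$ is constant. Let $\Pi$ be the fundamental group of $Y$ over $\FF_q$, and let $\Pi^0$ be the geometric fundamental group, the kernel of the degree map $\Pi\to\widehat{\ZZ}$.

For each prime $\lambda$, including $p$, the Tate modules $\varprojlim_i\cA_t(k)[\lambda^i]$ form a lisse sheaf on $Y$. Let $\rho_\lambda$ be the corresponding representation of $\Pi$. A point $t\in Y(\FF_{q^r})$ has a Frobenius element $F_t\in\Pi$ of degree $r$. The eigenvalues of $\rho_\lambda(F_t)$ are the roots of the Weil polynomial of $\cA_t$ when $\lambda\neq p$, and its $p$-adic unit roots when $\lambda=p$. In either case,
\[v_\lambda(\#\cA_t(\FF_{q^r}))=v_\lambda(\det(1-\rho_\lambda(F_t))).\]

We claim that some $\tau\in\Pi^0$ satisfies $\det(1-\rho_\ell(\tau))\neq0$. The lemma follows from this claim. Indeed, the valuation of this determinant then has a constant finite value $s$ on the conjugates of a coset $\tau\Pi'$, where $\Pi'$ is an open normal subgroup. Let $r_0\widehat\ZZ$ be the image of $\Pi'$ under the degree map. By the Chebotarev density theorem for curves~\cite[Chapter 9]{Rosen}, there is $\delta>0$ such that for all large multiples $r$ of $r_0$, at least $\delta q^r$ points $t\in Y(\FF_{q^r})$ have $F_t$ in one of these conjugates.

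For $\ell\neq p$, the claim is immediate from large monodromy. For $\ell=p$, suppose to the contrary that every element of $\rho_p(\Pi^0)$ has $1$ as an eigenvalue. We obtain a contradiction in two steps.

\medskip
\noindent\emph{Step 1: some eigenvalue depends only on the degree.}
Work over $\overline{\QQ}_p$. Let $G$ be the identity component of the Zariski closure of $\rho_p(\Pi)$. Set $\Pi_1=\rho_p^{-1}(G)$, an open normal subgroup of $\Pi$, and let $\Pi_1^0=\Pi_1\cap\Pi^0$. The Zariski closure $N$ of $\rho_p(\Pi_1^0)$ is normal in $G$, the quotient $G/N$ is commutative, and every element of $N$ has $1$ as an eigenvalue.

Let $T$ be a maximal torus of $G$. The identity component of $T\cap N$ is covered by the kernels of the weights of $T$, so it lies in the kernel of a single weight $\mu$. Choose $e\geq1$ such that $\mu^e$ is trivial on $T\cap N$. The connected commutative group $G/N$ is the product of the torus $T/(T\cap N)$ and a unipotent group. Hence $\mu^e$ extends to a character $\chi$ of $G$ that is trivial on $N$.

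The semisimple part of any $\gamma\in G$ is conjugate into $T$. Therefore $\chi(\gamma)$ is an eigenvalue of $\gamma^e$. In particular, if $\sigma,\sigma'\in\Pi_1$ have the same degree, then $\rho_p(\sigma)^e$ and $\rho_p(\sigma')^e$ have a common eigenvalue.

\medskip
\noindent\emph{Step 2: comparison with another prime.}
Fix a prime $\lambda\neq p$, and a point $t_1\in Y(\FF_{q^{r_1}})$ with $F_{t_1}\in\Pi_1$. Let $t\in Y(\FF_{q^r})$ satisfy $F_t\in\Pi_1$ and $r_1\mid r$. By Step 1, the elements $F_t^e$ and $F_{t_1}^{er/r_1}$ have a common eigenvalue under $\rho_p$. The corresponding Weil polynomials thus have a common root, and so these two elements have a common eigenvalue under $\rho_\lambda$ as well.

Given $\tau\in\Pi_1^0$, use Chebotarev's theorem to choose Frobenius elements $F_t$ converging to $\tau$. Their degrees $r$ tend to $0$ in $\widehat\ZZ$. So eventually $F_t\in\Pi_1$ and $r_1\mid r$, and moreover $F_{t_1}^{er/r_1}\to1$. Passing to the limit in the resultant of the characteristic polynomials, we find that $\rho_\lambda(\tau)^e$ has $1$ as an eigenvalue.

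This holds for every $\tau$ in the open subgroup $\Pi_1^0\subseteq\Pi^0$, whose image is Zariski dense in the symplectic group. But the $e$-th power of a general symplectic matrix does not have $1$ as an eigenvalue. This contradiction proves the claim. \qed

\end{document}
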